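\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pr}[1]{\left(#1\right)}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\title{Sharp bounds for partial sums of the cotangent function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pour toute fraction $h/k$, nous d\'eterminons le maximum exact de $\sum_{m=1}^{k-1}f(\frac mk)\cot(\pi\frac{mh}k)$ lorsque la variation et l'oscillation de $f$ sont major\'ees par des nombres donn\'es. Les fonctions extr\'emales sont fournies par l'algorithme d'Euclide et conviennent \`a tout noyau impair d\'ecroissant. Il en r\'esulte une forme sans terme d'erreur des majorations de Bettin et Drappeau, valable pour toute fonction \`a variation born\'ee et optimale, pour chaque fraction, \`a une constante additive explicite pr\`es.

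For every fraction $h/k$, we determine the exact maximum of $\sum_{m=1}^{k-1}f(\frac mk)\cot(\pi\frac{mh}k)$ under given bounds on the variation and the oscillation of $f$. The extremal functions are produced by Euclid's algorithm and serve for every odd decreasing kernel. This yields a form of the bounds of Bettin and Drappeau which has no error term, holds for all functions of bounded variation, and is optimal for each fraction up to an explicit additive constant.
\end{abstract}

\maketitle

\section{Introduction}

Complete cotangent sums, such as those of Dedekind and Vasyunin, obey reciprocity laws which describe their size in terms of continued fractions (see e.g.~\cite{BC,Be,BM}). Incomplete sums are less well understood. They arise in the study of Sudler products and quantum knot invariants~\cite{Lu,BD2,AB}, and as Birkhoff sums of a non-integrable function~\cite{SU,Ve}. For coprime integers $1\le h<k$, an integer $0\le\ell<k$ and a $1$-periodic function $f:\R\to\R$, let
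\[
C_\ell\pr{\frac hk}:=\frac1k\sum_{1\le m\le\ell}\cot\pr{\pi\frac{mh}k},\qquad
S_f\pr{\frac hk}:=\frac1k\sum_{m=1}^{k-1}f\pr{\frac mk}\cot\pr{\pi\frac{mh}k}.
\]
Write $h/k=[0;b_1,\dots,b_r]$ with $b_r\ge2$, let $v_0=1,\dots,v_r=k$ be the denominators of the convergents, and put
\[
B^*\pr{\frac hk}:=\frac1k\sum_{m=1}^{r}v_m\log\frac{v_m}{v_{m-1}},\qquad
B\pr{\frac hk}:=\sum_{m=0}^{r-1}\frac1{v_m}\log\frac{v_{m+1}}{v_m}.
\]
We denote by $\overline h$ the inverse of $h$ modulo $k$. Suppose that $f$ is piecewise $\mathcal C^1$, with $d$ jumps of size at most $D_0$, and let $D_1=\|f'\|_2$. Bettin and Drappeau~\cite[Theorem~1]{BD} proved that
\begin{equation}\label{eq:BD}
\begin{aligned}
|S_f(h/k)|&\le\frac{dD_0}\pi B^*(h/k)+O(dD_0+D_1),\\
|S_f(\overline h/k)|&\le\frac{dD_0}\pi B(h/k)+O(dD_0+D_1).
\end{aligned}
\end{equation}
For partial sums, Lubinsky~\cite{Lu} had earlier given a bound in terms of the largest partial quotient, and Verschueren~\cite{Ve} has since obtained explicit bounds for general monotone kernels. As far as we know, the best constant attached to an individual fraction has not been determined.

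We compute this constant exactly. The first consequence is the following bound, in which $\Var f$ is the total variation of $f$ on the circle $\R/\Z$.

\begin{theo}\label{th:main}
For every $1$-periodic function $f:\R\to\R$ of bounded variation,
\[
\abs{S_f\pr{\frac hk}}\le\frac{\Var f}{2\pi}\,B^*\pr{\frac hk},\qquad
\abs{S_f\pr{\frac{\overline h}k}}\le\frac{\Var f}{2\pi}\,B\pr{\frac hk}.
\]
Conversely, for every $h/k$ there are intervals $I,I'\subset\R/\Z$ such that
\[
S_{\one_I}\pr{\frac hk}\ge\frac{B^*(h/k)-\log4}{\pi},\qquad
S_{\one_{I'}}\pr{\frac{\overline h}k}\ge\frac{B(h/k)-\log2}{\pi}.
\]
\end{theo}

\begin{remark}
The constant $\log2$ cannot be lowered, as $k=2$ shows. For step functions, and in particular for $C_\ell$, Theorem~\ref{th:main} halves the main term of~\eqref{eq:BD} and removes the error term. It also implies~\eqref{eq:BD} in general: in Corollary~\ref{cor:pw} the factor $dD_0$ is replaced by the larger of the total upward jump and the total downward jump, and the error term by $D_1/\sqrt{12}$.
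\end{remark}

Behind Theorem~\ref{th:main} is the fact that the extremal intervals do not depend on the kernel. Let $\cG_k$ be the set of odd $k$-periodic functions $g:\Z\to\R$ which are non-increasing on $\{1,\dots,k-1\}$. It contains the cotangent, the sawtooth and the square wave. An \emph{arc} is a set of consecutive residues modulo $k$. Define $\ell^*(0,1):=0$ and
\[
\ell^*(h,k):=\floor{\Big(\ell^*(h',h)+\frac12\Big)\frac kh},\qquad\text{where } h'\equiv-k \pmod h,\quad 0\le h'<h.
\]

\begin{theo}\label{th:univ}
Let $1\le h<k$ be coprime.
\begin{enumerate}
\item[(i)] For every $g\in\cG_k$, the sum $\sum_{1\le m\le\ell}g(mh)$ attains its maximum at $\ell=\ell^*(h,k)$ and its minimum at $\ell=\ell^*(k-h,k)$.
\item[(ii)] For every $d\ge1$ there is a union $E_d$ of at most $d$ arcs which maximizes $\sum_{m\in E}g(mh)$ among all such unions $E$, simultaneously for all $g\in\cG_k$.
\end{enumerate}
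\end{theo}

For instance, the sum $C_\ell(231/677)$ plotted in~\cite[Figure~1]{BD} is maximal at $\ell=487$. The sets $E_d$ are constructed explicitly, and the maximum in (ii) is given by the exact formula~\eqref{eq:exact}. This also settles the problem for bounded functions with many jumps.

\begin{theo}\label{th:two}
Let $V,\Omega>0$. Among the $1$-periodic functions with $\Var f\le V$ and $\sup f-\inf f\le\Omega$, the quantity $|S_f(\overline h/k)|$ is maximized by an explicit step function, and its maximum is
\[
\frac1\pi\sum_{m=0}^{r-1}\min\Big(\Omega,\frac V{2v_m}\Big)\log\frac{v_{m+1}}{v_m}+O(\Omega).
\]
The implied constant is absolute; in particular it does not depend on $V$.
\end{theo}

When $V\le2\Omega$, Theorem~\ref{th:main} shows that the main term alone is an upper bound. We have not decided whether this remains true for larger $V$.

\begin{remark}
Extreme values have been studied for particular kernels: see~\cite{Bo,RTVW} for the sawtooth, \cite{ORS} for the square wave, and~\cite{AB} for the approximate maximizers of Sudler products. Cutting an orbit into turns around the circle, as we do below, is a classical device; the point here is that it preserves the classes $\cG_k$. The merging rule of Lemma~\ref{lem:merge} is known in the theory of maximum-scoring segments (see~\cite{Cs}). The splitting of a Brjuno sum along the by-excess continued fractions of $x$ and $-x$, which we meet in Section~\ref{sec:bound}, appears in~\cite{LMNN}.
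\end{remark}

\section{Two reciprocity formulae}

\subsection{Lemmas}

Replacing $h$ by $k-h$ changes the sign of $g(mh)$. Its only effect on the list $(v_m)$ is to insert or delete a repeated initial $1$, so $B$ and $B^*$ are unchanged. When $h\le k/2$, we write Euclid's algorithm as
\begin{equation}\label{eq:euclid}
q_r=k,\quad q_{r-1}=h,\quad q_{j+1}=b_{r-j}q_j+q_{j-1}\quad(0\le j<r),\quad q_0=1,\quad q_{-1}=0,
\end{equation}
and we put $\lambda_j:=q_{j+1}/q_j>1$. Then $\lambda_0\ge2$ is an integer, $\lambda_{r-1}\ge2$, and $\lambda_{j+1}-1/\lambda_j$ is a positive integer. The $q_j$ are the denominators of the convergents of $[0;b_r,\dots,b_1]=v_{r-1}/k$, and $hv_{r-1}\equiv(-1)^{r-1}\pmod k$. Hence
\begin{equation}\label{eq:Bq}
B\pr{\frac{\overline h}k}=\sum_{j=0}^{r-1}\frac{\log\lambda_j}{q_j}.
\end{equation}

Let $w$ be a finite cyclic sequence of real numbers with sum $0$. For a set $E$ of indices, put $w(E):=\sum_{m\in E}w(m)$ and $N(E):=\#\{m\in E:m-1\notin E\}$. For integers $d\ge0$ let
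\[
M_d=M_d(w):=\max\{w(E):N(E)\le d\},
\]
and extend $M_d$ to real $d\ge0$ by linear interpolation. Then $M_0=0$, $M_d\le dM_1$, and $M_1$ is the difference between the largest and the smallest partial sum of $w$. Taking complements gives $M_d(-w)=M_d(w)$.

\begin{lemma}\label{lem:coarea}
Let $w$ be indexed by $\Z/k\Z$. Then $|\sum_mf(m/k)w(m)|\le\frac12M_1\Var f$. If $d\mapsto M_d$ is concave, the maximum of the left-hand side over the functions in Theorem~\ref{th:two} is $\Omega M_{V/(2\Omega)}$.
\end{lemma}

\begin{proof}
We may assume $0\le f\le\Omega$. With $F_s:=\{m:f(m/k)>s\}$ we have
\[
\sum_mf\Big(\frac mk\Big)w(m)=\int_0^\Omega w(F_s)\,ds,\qquad
2\int_0^\Omega N(F_s)\,ds=\sum_m\Big|f\Big(\frac mk\Big)-f\Big(\frac{m-1}k\Big)\Big|.
\]
The last sum is at most $\Var f$, and $|w(F_s)|\le M_{N(F_s)}$. This gives both upper bounds, the second by Jensen's inequality. For equality, write $V/(2\Omega)=d+\theta$ with $d\in\Z$ and $0\le\theta<1$, choose optimal sets $E_d,E_{d+1}$, and take $f(x)=\Omega\,((1-\theta)\one_{E_d}+\theta\one_{E_{d+1}})(\floor{kx})$.
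\end{proof}

To \emph{merge} consecutive terms of $w$ is to replace them by their sum. Sets of indices of the new sequence lift to the old one, with the same values of $w(E)$ and $N(E)$.

\begin{lemma}\label{lem:merge}
Merging consecutive terms which are all $\ge0$, or all $\le0$, does not change $M_d$. Suppose next that $w(i)=(-1)^iu_i$ for $i\in\Z/2n\Z$, with $u_i\ge0$, and let $0\le d\le n$ be an integer.
\begin{enumerate}
\item[(a)] We have $M_d=\sum_{i\text{ even}}u_i-\min_Y\sum_{i\in Y}u_i$, where $Y$ runs over the sets of $n-d$ pairwise non-adjacent indices. The symmetric difference of a minimizing $Y$ with the set of even indices is optimal.
\item[(b)] If $n\ge2$, $d<n$ and $u_c=\min_iu_i$, then merging the terms $c-1,c,c+1$ does not change $M_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a block of non-negative terms meets $E$, adding it to $E$ neither increases $N(E)$ nor decreases $w(E)$. Non-positive blocks are treated by taking complements.

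For (a), let $Y$ be the symmetric difference of $E$ with the set of even indices. Then $w(E)=\sum_{i\text{ even}}u_i-\sum_{i\in Y}u_i$ and $N(E)=n-N(Y)$. A set with $N(Y)\ge n-d$ contains $n-d$ pairwise non-adjacent indices, and (a) follows.

For (b), take a minimizing $Y$, which is non-empty. Suppose it contains neither $c$ nor both of $c\pm1$. If it contains one of $c\pm1$, replace that element by $c$; otherwise replace any element by $c$. Thus some minimizing $Y$ contains $c$ or both of $c\pm1$. The corresponding optimal set contains all or none of $c-1,c,c+1$.
\end{proof}

\subsection{Reciprocity formula for partial sums}

For $g\in\cG_k$, let $g_+(n):=g(n)$ for $1\le n\le k/2$ and $g_+(n):=0$ for $n>k/2$. This function is non-negative and non-increasing. Define
\[
g^\flat(n):=\sum_{\substack{|n'|<k/2\\ n'\equiv n\ (\mathrm{mod}\ h)}}g(n').
\]
Then $g^\flat\in\cG_h$, because for $1\le n<h$ we have
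\begin{equation}\label{eq:flat}
g^\flat(n)=\sum_{\nu\ge0}\big(g_+(n+\nu h)-g_+(h-n+\nu h)\big).
\end{equation}

\begin{prop}\label{prop:rec}
Let $1\le h<k$ be coprime, $g\in\cG_k$ and $h'\equiv-k\pmod h$. For integers $L\ge0$ put $\ell_L:=\floor{(L+\frac12)k/h}$. Then
\[
\sum_{1\le m\le\ell_L}g(mh)=\sum_{m\ge1}g_+(mh)+\sum_{1\le i\le L}g^\flat(ih').
\]
Moreover, the maximum of $\sum_{1\le m\le\ell}g(mh)$ over $\ell\ge0$ is attained at some $\ell_L$.
\end{prop}

\begin{proof}
The terms with $m\le\ell_0$ are non-negative and give the first sum on the right. For $i\ge1$ and $\ell_{i-1}<m\le\ell_i$, the number $mh-ik$ increases through the integers of $(-k/2,k/2]$ which are congruent to $ih'$ modulo $h$. Since $g(k/2)=0$ for even $k$, these terms add up to $g^\flat(ih')$. They are first $\le0$ and then $\ge0$, so the largest partial sum on $[\ell_{i-1},\ell_i]$ occurs at an endpoint.
\end{proof}

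\subsection{Reciprocity formula for several arcs}

Let $0\le p<q$ be coprime, and let $P:\{1,\dots,q\}\to[0,\infty)$ be non-increasing. Consider $2q$ symbols $a^+,a^-$ with \emph{labels} $1\le a\le q$ and values $+P(a),-P(a)$. We order them by the rule
\[
a^+\to(p-a)^-,\qquad a^-\to(-a)^+,
\]
labels being reduced modulo $q$ into $[1,q]$. Since $(p,q)=1$, this defines a single cyclic sequence with alternating signs, which we call $\cR(q,p;P)$.

\begin{prop}\label{prop:arcs}
Let $p\ge1$, let $p'$ be the remainder of $q$ modulo $p$, and put
\begin{equation}\label{eq:Pprime}
P'(a):=P(a)+\sum_{\substack{p<c<(p+q)/2\\ c\equiv a\ (\mathrm{mod}\ p)}}\big(P(c)-P(p+q-c)\big)\qquad(1\le a\le p).
\end{equation}
Then $P'$ is non-increasing, $P'(a)\ge P(a)$, and
\[
M_d(\cR(q,p;P))=
\begin{cases}
M_d(\cR(p,p';P'))&\text{if }0\le d\le p,\\[2pt]
\sum_{a=1}^qP(a)-\sum_{i=1}^{q-d}P(q-\floor{i/2})&\text{if }p\le d\le q.
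\end{cases}
\]
In the first case, optimal sets for $\cR(p,p';P')$ yield optimal sets for $\cR(q,p;P)$ by a rule independent of $P$. In the second case, there is an optimal set independent of $P$.
\end{prop}

\begin{proof}
The function equal to $P(c)-P(p+q-c)$ for $p<c<(p+q)/2$, and to $0$ for larger $c$, is non-negative and non-increasing. This gives the two properties of $P'$.

The symbols with label $>p$ form $q-p$ pairs of consecutive symbols, namely $(q^-,q^+)$ and $(c^+,(p+q-c)^-)$ for $p<c<q$. From each pair select the symbol with the larger label, taking the negative one in case of a tie, and call the resulting set $Z$. In decreasing order, its labels are $q-\floor{i/2}$ for $1\le i\le q-p$, and they are all at least $(p+q)/2$. Two adjacent symbols with labels $>p$ which do not form a pair have labels adding up to $q$. So the elements of $Z$ are pairwise non-adjacent.

A set of non-adjacent symbols meets each pair at most once. For $p\le d\le q$, the minimum in Lemma~\ref{lem:merge}(a) is therefore attained by the first $q-d$ elements of $Z$. This proves the second case.

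Now let $d\le p$. We go through $Z$ in order of decreasing label, \emph{using} each element by merging it with the two adjacent terms. By non-adjacency, it is still a term by itself when its turn comes. We claim that it then has the least absolute value. If this held at the previous steps, each merged term was in absolute value at least as large as its two outer parts. So each current term has absolute value at least $P(a)$ for every unused symbol $a^\pm$ in it, and it contains such a symbol. Let $c$ be the current label. The only unused symbol which can have label $>c$ is $q^+$, and it was merged with $p^+$ at the first step. Thus all terms have absolute value at least $P(c)$, as claimed. By Lemma~\ref{lem:merge}(b), none of these $q-p$ steps changes $M_d$.

It remains to identify the $2p$ terms which are left. For $p<c\le(p+q)/2$, the pair containing $c^+$ has been joined to its successor $(c-p)^+$. For $p<c<(p+q)/2$, the pair containing $c^-$ has been joined to its predecessor $(c-p)^-$. The pair $(q^-,q^+)$ has been joined to $p^+$. Pairs with equal labels have sum $0$. So each term contains exactly one symbol $a^\pm$ with $a\le p$, and has value $\pm P'(a)$. These symbols follow one another by the rule $a^+\to(-a)^-$, $a^-\to(q-a)^+$, with labels now reduced modulo $p$. This is $-\cR(p,p';P')$, and we conclude by taking complements.
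\end{proof}

\begin{corol}\label{cor:exact}
Let $h\le k/2$, $g\in\cG_k$ and $w(m)=g(mh)$. With the notation~\eqref{eq:euclid}, put $P_{r-1}(a):=\sum_{\nu\ge0}g_+(a+\nu h)$ for $1\le a\le h$, and define $P_{j-1}:=P_j'$ by~\eqref{eq:Pprime} with $(q,p)=(q_j,q_{j-1})$. Then for $0\le j<r$ we have $M_{q_j}=\sum_{a=1}^{q_j}P_j(a)$ and
\begin{equation}\label{eq:exact}
M_d-M_{d-1}=P_j\pr{\floor{\frac{q_j+d}2}}\qquad(d\in\Z,\ q_{j-1}<d\le q_j),
\end{equation}
while $M_d=M_h$ for $d\ge h$. The function $d\mapsto M_d$ is concave, and for each integer $d$ there is an optimal set independent of $g$.
\end{corol}

\begin{proof}
For $0\le i<h$, merge the terms with $mh\in(ik,ik+k/2]$, and also those with $mh\in(ik+k/2,(i+1)k]$. These blocks are non-empty and have constant sign. Their sums are $P_{r-1}(-ik)$ and $-P_{r-1}((i+1)k)$, with arguments reduced modulo $h$. We obtain $\cR(q_{r-1},q_{r-2};P_{r-1})$. For $d\ge h$ the set of positive symbols is optimal. For $d\le h$ we apply Proposition~\ref{prop:arcs} repeatedly, down to the two-term sequence $\cR(1,0;P_0)$. Finally, the increments~\eqref{eq:exact} are non-increasing in $d$, because each $P_j$ is non-increasing and $P_{j-1}(q_{j-1})\ge P_j(q_{j-1})$.
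\end{proof}

\subsection{Bounds for $M_1$ in terms of the continued fraction}\label{sec:bound}

In this subsection $h\le k/2$ and
\begin{equation}\label{eq:cot}
w(m)=g(mh),\qquad g(n)=\frac\pi k\cot\frac{\pi n}k\quad(k\nmid n),\qquad g(0)=0.
\end{equation}
Let $\mu$ be the measure $dt/t^2$ on $(0,\infty)$, and let $\|t\|_q$ be the distance from $t$ to $q\Z$. An interval $(a,b)$ with $a\ge b$ is empty.

\begin{lemma}\label{lem:J}
There are numbers $J_0,\dots,J_{r-1}$ such that
\[
\pi\max_\ell C_\ell\pr{\frac hk}=\sum_{r-j\text{ odd}}\frac{J_j}{q_j},\qquad
-\pi\min_\ell C_\ell\pr{\frac hk}=\sum_{r-j\text{ even}}\frac{J_j}{q_j}.
\]
Each of them has the form
\begin{equation}\label{eq:J}
J_j=\sum_{m\ge1}\sum_{\nu\ge0}\mu\big((c_\nu+m,\ c_\nu+H_\nu-m)\big),
\end{equation}
where $c_0=0$ and all the $c_{\nu+1}-c_\nu$ and $H_\nu$ lie in $\{\lambda_j,\lambda_j+1\}$. For $j=r-1$, they are all equal to $\lambda_j$. For $j\le r-2$ we have $H_0=\lambda_j+1$, and also $c_1=\lambda_j+1$ if $\lambda_{j+1}<2$.
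\end{lemma}

\begin{proof}
Let $k_0=k$, let $k_1$ be $h$ or $k-h$, and let $k_{i+1}\in[0,k_i)$ be congruent to $-k_{i-1}$ modulo $k_i$, until $0$ is reached. Put $\phi_0(t):=\|t\|_{k}$ and $\phi_i(t):=\|\phi_{i-1}(t)\|_{k_i}$. Iterating Proposition~\ref{prop:rec} produces kernels $g_i\in\cG_{k_i}$, which satisfy $(g_i)_+(n)=\mu\{\phi_i>n\}$. Indeed, for $i=0$ this is the partial fraction expansion of the cotangent, and~\eqref{eq:flat} gives the induction step. Therefore
\begin{equation}\label{eq:iter}
\pi\max_\ell C_\ell\pr{\frac{k_1}k}=\sum_{i:\,k_{i+1}\ge1}\ \sum_{m\ge1}\mu\{\phi_i>mk_{i+1}\}.
\end{equation}
A step $(k_i,k_{i+1})$ with $k_i\le2k_{i+1}$ contributes nothing.

The sequence with $k_1=k-h$ runs through $q_r,q_{r-2},\dots$, and the sequence with $k_1=h$ runs, after its first step, through $q_{r-1},q_{r-3},\dots$. In both cases one passes from $q_{j+2}$ to $q_j$ by subtracting $q_{j+1}$ repeatedly. So the only steps which can contribute are $(q_r,q_{r-1})$ and $(q_{j+1}+q_j,q_j)$ for $0\le j\le r-2$. We call their contributions $J_{r-1}/q_{r-1}$ and $J_j/q_j$. This proves the first assertion, and~\eqref{eq:J} is clear for $j=r-1$.

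We claim that, if $k_{i+1}\ge1$, then $[0,\infty)$ is cut into consecutive pieces, on each of which $\phi_i$ is an isometry onto one of the intervals
\[
[0,\tfrac12k_i],\qquad[0,\tfrac12(k_i-k_{i+1})],\qquad[\tfrac12k_{i+1},\tfrac12k_i].
\]
This is clear for $i=0$. Each of the three intervals begins at a multiple of $k_{i+1}/2$, and its length is congruent to $(k_{i+1}-k_{i+2})/2$ modulo $k_{i+1}/2$. Cutting it at the multiples of $k_{i+1}/2$ and applying $\|\cdot\|_{k_{i+1}}$ gives the claim for $i+1$.

Now let $(k_i,k_{i+1})=(q+p,p)$, where $p=q_j$ and $q=q_{j+1}$. The left endpoints $0,p/2$ are distinct from the right endpoints $q/2,(p+q)/2$. Since $\phi_i$ is continuous, it is alternately increasing and decreasing on the pieces. On the $\nu$-th increasing piece write $\phi_i(t)=t-pc_\nu$, and call its final value $pH_\nu/2$. Then $p(c_{\nu+1}-c_\nu)$ is twice the length of the next piece, so it equals $q$ or $q+p$, and so does $pH_\nu$. As the local minima are at most $p/2$, the set $\{\phi_i>mp\}$ is the disjoint union of the intervals in~\eqref{eq:J}, dilated by $p$. This proves~\eqref{eq:J}.

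Since $\phi_i(t)=t$ on $[0,k_i/2]$, we have $c_0=0$ and $H_0=\lambda_j+1$. If $\lambda_{j+1}<2$, then $j+2\le r-1$ and $k_i=q_{j+2}$, whence $k_{i-1}\ge2k_i$. So $\phi_i(t)=\|t\|_{k_i}$ on $[0,k_i]$, and $c_1=\lambda_j+1$.
\end{proof}

To estimate $J_j$ we use the following standard inequalities. They hold for any convex function $u$ on $(0,\infty)$ which vanishes for large arguments:
\begin{equation}\label{eq:convex}
\tfrac12u(1)+\int_1^\infty u(s)\,ds\le\sum_{m\ge1}u(m)\le u(1)+\int_{3/2}^\infty u(s)\,ds.
\end{equation}

\begin{lemma}\label{lem:lower}
We have $\log\lambda_j-J_j\le(1-1/\lambda_j)\log2$ for $j\le r-2$, and $\log\lambda_{r-1}-J_{r-1}\le\log2$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_j$ and $y=1/\lambda$. Let $j\le r-2$. By~\eqref{eq:convex}, the terms $\nu=0$ in~\eqref{eq:J} contribute at least $\log\lambda+\frac12(1-y)+2\log\frac{1+y}2$. So it suffices to show that the other terms contribute at least
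\[
\chi(y):=(\log2-\tfrac12)(1+y)+y-2\log(1+y).
\]
For $y\le\frac12$, the inequalities $\log2<\frac7{10}$ and $\log(1+y)\ge\frac{2y}{2+y}$ give
\[
\chi(y)\le\frac{(1-2y)(2-3y)}{5(2+y)}\le\frac{1-2y}{5(1+y)^2}.
\]
As $\chi$ is convex and $\chi(1)=0$, it follows that $\chi\le0$ on $[\frac12,1]$. We may thus assume $y\le\frac12$. The interval in~\eqref{eq:J} contains $(c_\nu+m,c_\nu+\lambda-m)$, whose midpoint is at most $(\nu+\frac12)(\lambda+1)$. Also $\sum_{1\le m<\lambda/2}(\lambda-2m)\ge\lambda(\lambda-2)/4$ by~\eqref{eq:convex}. By convexity of $t^{-2}$, the terms $\nu\ge1$ contribute at least
\[
\sum_{\nu\ge1}\frac{\lambda(\lambda-2)}{(2\nu+1)^2(\lambda+1)^2}=\Big(\frac{\pi^2}8-1\Big)\frac{1-2y}{(1+y)^2}\ge\chi(y).
\]

For $j=r-1$ we have $y\le\frac12$ and $J_j=\sum_{1\le m<\lambda/2}\pi y\cot(\pi my)$. By~\eqref{eq:convex},
\[
\log\lambda-J_j\le\log\frac{\sin\pi y}y-\frac{\pi y}2\cot\pi y=\log\pi-\frac12+\sum_{n\ge1}\Big(1-\frac1n\Big)\zeta(2n)y^{2n}.
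\]
This is increasing in $y$, and equals $\log2$ at $y=\frac12$.
\end{proof}

For $\lambda>1$ and $\delta\in\{0,1\}$ define
\[
\eta_\delta(\lambda):=\log\lambda-\sum_{1\le m<(\lambda+1)/2}\Big(\frac1m-\frac1{\lambda+1-m}+\frac{\lambda+1-2m}{\lambda(\lambda+\delta+\frac12)}\Big).
\]
Put $\delta_j:=1$ if $j\le r-2$ and $\lambda_{j+1}<2$, and $\delta_j:=0$ otherwise.

\begin{lemma}\label{lem:upper}
We have $\log\lambda_j-J_j\ge\eta_{\delta_j}(\lambda_j)$. Moreover:
\begin{enumerate}
\item[(a)] $\eta_0(\lambda)$ exceeds $-0.007$ for $\lambda\ge2$, $0.08$ for $\lambda\ge\frac52$, and $0.15$ for $\lambda\ge3$;
\item[(b)] $\lambda\big(\eta_1(\lambda)-\eta_0(\lambda)\big)+\eta_0(1+\frac1\lambda)\ge-\frac1{50(\lambda+1)}$ for all $\lambda>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_j$ and $\delta=\delta_j$. The sum~\eqref{eq:J} can only increase if we replace $H_\nu$ by $\lambda+1$ and, for $\nu\ge1$, $c_\nu$ by its lower bound $\nu\lambda+\delta$. For $\nu\ge1$ the resulting interval has length $\lambda+1-2m$ and is concentric with $(\nu\lambda+\delta+\frac12,(\nu+1)\lambda+\delta+\frac12)$. By convexity of $t^{-2}$, it carries at most a proportion $(\lambda+1-2m)/\lambda$ of the measure of the latter. Summing over $\nu$ and $m$ gives the first claim.

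For $\lambda\ge2$, the upper bound in~\eqref{eq:convex} gives
\[
\eta_0(\lambda)\ge\log\frac{3\lambda(2\lambda-1)}{(\lambda+1)^2}-1+\frac1\lambda-\frac\lambda{4\lambda+2}.
\]
The derivative of the right-hand side is
\[
\frac1{\lambda(\lambda+1)}+\frac3{(2\lambda-1)(\lambda+1)}-\frac1{\lambda^2}-\frac1{2(2\lambda+1)^2}\ge\frac5{3\lambda^2}-\frac9{8\lambda^2}>0,
\]
and its values at $2,\frac52,3$ are $-0.0068\dots$, $0.087\dots$, $0.153\dots$. This proves (a).

For (b), put $y=1/\lambda$. Keep only the term $m=1$ of $\eta_1-\eta_0$, and use $\log(1+y)\ge2z+\frac23z^3$ with $z=y/(2+y)$. The left-hand side of (b), multiplied by $\lambda+1$, is then at least
\[
\frac{4-2y-5y^2-2y^3}{(2+y)(2+3y)(3+2y)}+\frac{2y^2(1+y)}{3(2+y)^3}.
\]
The first fraction is at least $-y^2/15$: after clearing denominators, this reads $(1-y)(60+30y-33y^2-31y^3-6y^4)\ge0$. The second is at least $4y^2/81$. Since $\frac1{15}-\frac4{81}=\frac7{405}<\frac1{50}$, we obtain (b).
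\end{proof}

\begin{prop}\label{prop:W}
The difference $W:=B(\overline h/k)-M_1$ satisfies $0\le W\le\log2$. Moreover, $W\ge0.14$ if $\lambda_0\ge3$, and $W\ge0.043$ if $r\ge2$, $\lambda_0=2$ and $\lambda_1\ge\frac52$.
\end{prop}

\begin{proof}
Put $W_j:=q_j\sum_{j\le i<r}(\log\lambda_i-J_i)/q_i$. By~\eqref{eq:Bq} and Lemma~\ref{lem:J} we have $W=W_0$. Lemma~\ref{lem:lower} gives
\[
W_0\le\Big(\sum_{j=0}^{r-2}\Big(\frac1{q_j}-\frac1{q_{j+1}}\Big)+\frac1{q_{r-1}}\Big)\log2=\log2.
\]
In the other direction, Lemma~\ref{lem:upper} gives
\begin{equation}\label{eq:Wrec}
W_j\ge\eta_{\delta_j}(\lambda_j)+W_{j+1}/\lambda_j,\qquad W_r=0.
\end{equation}
We show by descending induction that
\begin{equation}\label{eq:Wind}
W_j\ge\eta_0(\lambda_j)-\frac1{50\lambda_j}.
\end{equation}
This is clear for $j=r-1$. If $\lambda_{j+1}\ge2$, then $W_{j+1}\ge-0.017$ by Lemma~\ref{lem:upper}(a), which suffices. Otherwise $\lambda_{j+1}=1+1/\lambda_j$, and Lemma~\ref{lem:upper}(b) gives
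\[
\lambda_jW_j\ge\lambda_j\eta_0(\lambda_j)-\frac1{50(\lambda_j+1)}-\frac1{50\lambda_{j+1}}=\lambda_j\eta_0(\lambda_j)-\frac1{50}.
\]

By~\eqref{eq:Wind}, we have $W_j\ge0$ if $\lambda_j\ge\frac52$, and $W_j\ge0.14$ if $\lambda_j\ge3$. If $\lambda_j=\frac52$, then $W_j\ge\log\frac52-\frac45-\frac1{125}>0.1$. It remains to treat $\lambda_0=2$. If $r=1$, then $k=2$ and $W=\log2$. If $\lambda_1\in\{\frac52,\frac72,\dots\}$, then $W_0\ge-0.007+0.05=0.043$ by~\eqref{eq:Wrec}.

Finally let $\lambda_1=\frac32$, so that $r\ge3$ and $\lambda_2\in\{\frac53,\frac83,\dots\}$. If $\lambda_2\ge\frac83$, then $W_1\ge\log\frac32-\frac12>-0.095$. If $\lambda_2=\frac53$, then~\eqref{eq:Wrec} and~\eqref{eq:Wind} give
\[
W_1\ge\log\frac32-\frac49+\frac23\Big(\log\frac53-\frac{38}{65}-\frac3{250}\Big)>-0.097.
\]
In both cases $W_0\ge\log2-\frac9{14}+\frac12W_1>0.05-0.0485>0$.
\end{proof}

\section{Proofs of the theorems}

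\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume $h\le k/2$, and we take $w$ as in~\eqref{eq:cot}. By Lemma~\ref{lem:coarea}, we have $|S_f(h/k)|\le M_1\Var f/(2\pi)$, and $S_{\one_I}(h/k)=M_1/\pi$ for a suitable interval $I$. The statements involving $B$ follow from Proposition~\ref{prop:W}, on exchanging $h$ and $\overline h$. For those involving $B^*$, it suffices to show that $D:=B^*(h/k)-B(\overline h/k)$ satisfies
\begin{equation}\label{eq:D}
-W\le D\le\log2.
\end{equation}
If $r=1$ then $D=0$, so we assume $r\ge2$.

For $0\le j\le r$ put $\beta_j:=v_{r-j}/k$, $x_j:=v_{r-j-1}/v_{r-j}$ and $y_j:=q_{j-1}/q_j$, where $v_{-1}=0$. The continuant identity $k=q_jv_{r-j}+q_{j-1}v_{r-j-1}$ reads $1/\beta_j=q_j(1+x_jy_j)$. Since $\beta_{j+1}=x_j\beta_j$, we get
\[
\log\lambda_j=-\log x_j+\log(1+x_jy_j)-\log(1+x_{j+1}y_{j+1}).
\]
Also $B^*(h/k)=-\sum_{j<r}\beta_j\log x_j$ and $y_0=x_r=0$. Partial summation in~\eqref{eq:Bq} then gives
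\[
D=\sum_{j=1}^{r-1}\Big(\Big(\frac1{q_{j-1}}-\frac1{q_j}\Big)\log(1+x_jy_j)+\beta_jx_jy_j\log x_j\Big).
\]
As $x_j,y_j\le1$, the upper bound in~\eqref{eq:D} follows. Using $\log(1+t)\ge t/(1+t)$, we also find $D\ge\beta_1\rho_1$, where
\[
\rho_r:=0,\qquad\rho_j:=x_j(1-y_j+y_j\log x_j+\rho_{j+1}).
\]
For $x,y>0$ and $c\in\R$, minimizing in $x$ shows that
\begin{equation}\label{eq:min}
x(c-y+y\log x)\ge-ye^{-c/y}.
\end{equation}
Since $y_{j+1}\le1/(1+y_j)$ and $e^{-3/4}<\frac12$, a descending induction yields
\begin{equation}\label{eq:rho}
\rho_j\ge-y_j\exp\Big(-\frac1{2y_j}-\frac1{2(1+y_j)}\Big)\ge-\frac{y_j}2\qquad(1\le j\le r).
\end{equation}

We compare this with Proposition~\ref{prop:W}, noting that $\beta_1\le y_1=1/\lambda_0$. If $\lambda_0\ge3$, then $D\ge-\frac1{18}>-W$. If $\lambda_0=2$ and $\lambda_1\ge\frac52$, then $y_2\le\frac25$, so $\rho_2\ge-0.1$ by~\eqref{eq:rho}. Hence $D\ge-\frac14e^{-1.8}>-0.042>-W$ by~\eqref{eq:min}. Finally, if $\lambda_0=2$ and $\lambda_1=\frac32$, then $1/x_1=1+x_2$, $y_2=\frac23$ and $\rho_3\ge-\frac3{10}$. Using $\log x_1\ge-x_2$ and~\eqref{eq:min}, we get
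\[
\frac{\rho_1}{x_1}\ge\frac12+x_2\Big(\frac15-\frac23+\frac23\log x_2\Big)\ge\frac12-\frac23e^{-0.3}>0,
\]
so that $D\ge0\ge-W$. This proves~\eqref{eq:D}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:univ}]
By Proposition~\ref{prop:rec}, if $L$ maximizes $\sum_{1\le i\le L}g^\flat(ih')$, then $\ell_L$ maximizes $\sum_{1\le m\le\ell}g(mh)$. Since $g^\flat\in\cG_h$ and $\cG_1=\{0\}$, the statement on the maximum follows by induction on $k$. Replacing $h$ by $k-h$ gives the minimum. Part (ii) is contained in Corollary~\ref{cor:exact} for $h\le k/2$, and follows by taking complements for $h>k/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
We exchange $h$ and $\overline h$, assume $h\le k/2$, and take $w$ as in~\eqref{eq:cot}. By Lemma~\ref{lem:coarea} and Corollary~\ref{cor:exact}, the maximum is exactly $\Omega M_{V/(2\Omega)}/\pi$, and it is attained by the step function built from the sets $E_d$. It remains to prove that
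\begin{equation}\label{eq:Md}
M_d=\sum_{i=0}^{r-1}\min\Big(1,\frac d{q_i}\Big)\log\lambda_i+O(1).
\end{equation}
Both $M_d$ and the sum vanish at $0$, are linear between consecutive integers, and are constant for $d\ge h$. So we may take $d\in\{1,\dots,h\}$.

We first show that
\begin{equation}\label{eq:inv}
\frac1a-\frac1b\le P_j(a)-P_j(b)\le\frac1a\qquad(1\le a\le b\le q_j).
\end{equation}
Up to an additive constant, $P_j(a)$ equals $\sum_{\nu\ge0}G(a+\nu q_j)$ for a non-negative, non-increasing function $G$ on $\N$. For $j=r-1$ we take $G=g_+$. For $j<r-1$, with $p=q_j$, $q=q_{j+1}$ and $P=P_{j+1}$, we take $G(c)=P(c)-P(\min(q,p+q-c))$ for $c<(p+q)/2$, and $G(c)=0$ otherwise. By monotonicity,
\[
G(a)-G(b)\le P_j(a)-P_j(b)\le G(a).
\]
On $[1,k/2]$ the function $g(n)-1/n$ is negative and decreasing. This gives~\eqref{eq:inv} for $j=r-1$, and the general case follows by descending induction.

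With the same notation, \eqref{eq:Pprime} and~\eqref{eq:inv} give
\[
P_j(q_j)-P_{j+1}(q_{j+1})=\sum_{1\le m<(\lambda_j+1)/2}\big(P(mp)-P(p+q-mp)\big)=\frac{\log\lambda_j+O(1)}{q_j}.
\]
Likewise $P_{r-1}(h)=(\log\lambda_{r-1}+O(1))/h$, since $g(n)=1/n+O(1/k)$ on $[1,k/2]$. Put $\Sigma_j:=\sum_{j\le i<r}(\log\lambda_i)/q_i$. As $q_{i+2}\ge2q_i$, we deduce from these estimates and~\eqref{eq:inv} that
\[
P_j(a)=\Sigma_j+\frac1a+O\Big(\frac1{q_j}\Big)\qquad(1\le a\le q_j).
\]
By Corollary~\ref{cor:exact} we have $M_{q_j}=q_j\Sigma_j+\log q_j+O(1)$, and each increment in~\eqref{eq:exact} is $\Sigma_j+O(1/q_j)$. Thus $M_d=d\Sigma_j+\log q_j+O(1)$ for $q_{j-1}<d\le q_j$, which is~\eqref{eq:Md}.
\end{proof}

\subsection*{Particular cases: piecewise smooth weights and partial sums}

We return to the class of functions in~\eqref{eq:BD}.

\begin{corol}\label{cor:pw}
Let $f$ be $1$-periodic and piecewise $\mathcal C^1$, its value at each jump lying between the one-sided limits. Let $\Delta_+$ and $\Delta_-$ be the total sizes of its upward and downward jumps on $\R/\Z$. Then
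\[
\abs{S_f\pr{\frac{\overline h}k}}\le\frac{\max(\Delta_+,\Delta_-)}\pi B\pr{\frac hk}+\frac{\|f'\|_2}{\sqrt{12}},
\]
and the same bound holds for $|S_f(h/k)|$ with $B^*$ in place of $B$.
\end{corol}

\begin{proof}
Let $f$ jump by $s_i$ at $\xi_i$. Write $f=f_1+f_2$, where $f_2$ is continuous and $f_1(x)=\sum_is_i(\frac12-\{x-\xi_i\})$ away from the $\xi_i$. Then
\[
\Var f_1=\sum_i|s_i|+\Big|\sum_is_i\Big|=2\max(\Delta_+,\Delta_-),
\]
and we apply Theorem~\ref{th:main} to $f_1$. For $f_2$ we use Fourier series, as in~\cite[Section~3]{BD}. The classical sum $\frac1k\sum_{m=1}^{k-1}e^{2\pi inm/k}\cot(\pi m/k)$ equals $i(1-2\{n/k\})$ if $k\nmid n$ and $0$ otherwise, so it has modulus at most $1$. Since $f_2'=f'-\int_0^1f'$, the Cauchy--Schwarz inequality gives $|S_{f_2}|\le\sum_{n\ne0}|\widehat{f_2}(n)|\le\|f'\|_2/\sqrt{12}$.
\end{proof}

For the partial sums themselves, the maximum and the minimum each depend on every other term of $B$.

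\begin{corol}
Uniformly for coprime $1\le h<k$,
\begin{align*}
\max_\ell C_\ell\pr{\frac{\overline h}k}&=\frac1\pi\sum_{\substack{0\le m<r\\ m\text{ even}}}\frac{\log(v_{m+1}/v_m)}{v_m}+O(1),\\
\min_\ell C_\ell\pr{\frac{\overline h}k}&=-\frac1\pi\sum_{\substack{0\le m<r\\ m\text{ odd}}}\frac{\log(v_{m+1}/v_m)}{v_m}+O(1).
\end{align*}
\end{corol}

\begin{proof}
Replacing $h$ by $k-h$ exchanges the two statements, so we assume $h\le k/2$. We apply Lemma~\ref{lem:J} to the fraction $v_{r-1}/k$, for which the numbers $q_j$ of~\eqref{eq:euclid} are the $v_j$. Lemmas~\ref{lem:lower} and~\ref{lem:upper} give $J_j=\log(v_{j+1}/v_j)+O(1)$. The result follows, since $\sum_j1/v_j\ll1$ and $\overline h\equiv(-1)^{r-1}v_{r-1}\pmod k$.
\end{proof}

\end{document}
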